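\documentclass[twoside,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand\setsep{;\allowbreak\ }
\newcommand\norm[1]{\mathopen\|#1\mathclose\|}
\newcommand\cl[1]{\langle#1\rangle}
\newcommand\al{\alpha}
\newcommand\de{\delta}
\newcommand\ve{\varepsilon}
\newcommand\ga{\gamma}
\newcommand\la{\lambda}
\newcommand\om{\omega}
\newcommand\Ga{\Gamma}
\newcommand\La{\Lambda}
\newcommand\N{{\mathbb N}}
\newcommand\R{{\mathbb R}}
\newcommand\cntum{{\mathfrak c}}
\newcommand\mc{\mathcal}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\dist}{dist}
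\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cspan}{\overline{span}}

\begin{document}
\title[Distortion and smoothness of embeddings into $c_0(\Ga)$]{Optimal distortion and smoothness of embeddings of non-separable Banach spaces into~$c_0(\Ga)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P.~Hájek, M.~Johanis, and Th.~Schlumprecht proved that $L_p(\mu)$ bi-Lipschitz embeds into some $c_0(\Ga)$ exactly when its density is below $\om_\om$.
We determine the least distortion of such an embedding up to absolute constants, for all $p$ and all $\mu$.
We attain this order with component functions as smooth as the norm, which answers a question of these authors.
For $\ell_1(\om_n)$, $n\ge1$, the least distortion is exactly $2n+3$.
For $p>1$, and in particular for Hilbert spaces, even its asymptotic value is independent of ZFC:
it is $(1+o(1))(2n)^{1/p}$ if $\cntum>\om_\om$, and it is larger by a constant factor under GCH.
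\end{abstract}

\maketitle

I.~Aharoni's theorem \cite{A74}, by which $c_0$ contains a bi-Lipschitz copy of each separable metric space, is known in a sharp form.
J.~Pelant \cite{P94} showed that the best distortion for embeddings into the positive cone of $c_0$ is~$3$.
N.~Kalton and G.~Lancien \cite{KL08} showed that for $c_0$ itself it is~$2$, and that the best distortion of $\ell_p$ is $2^{1/p}$.
If the domain is a separable Banach space with a $C^k$-smooth norm, then the embedding can be chosen with $C^k$-smooth components, which is important for smooth approximation \cite{HJ10}.

This note deals with the same two questions for non-separable spaces.
Uniform, coarse, and bi-Lipschitz embeddability of a Banach space into $c_0(\Ga)$ are all equivalent to the existence of a point-finite bounded uniform covering (\cite{P94}, \cite{S18}).
By the work of J.~Pelant and V.~Rödl \cite{PR92} and of C.~Avart, P.~Komjáth, and V.~Rödl \cite{AKR13}, the space $\ell_1(\La)$ has such a covering if and only if $\card\La<\om_\om$.
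P.~Hájek, M.~Johanis, and Th.~Schlumprecht \cite[Corollary~26]{HJS} extended this to all $L_p(\mu)$, $1\le p<\infty$, and to some other lattices.
Their embeddings are transferred from $\ell_1(\La)$ by uniform homeomorphisms of balls, and no estimate of the distortion is given.
For $p>1$ they obtain $C^1$-smooth components, and they ask whether higher smoothness is possible \cite[after Corollary~28]{HJS}.

Our main result, Theorem~\ref{t:Lp}, gives the optimal order of the distortion together with the optimal smoothness.
Suppose that $\dens L_p(\mu)=\om_n$, $n\ge1$, and that $\om_m$ is the least infinite bound for the densities of $L_p$ over sets of finite measure.
Then the least distortion is
\[
n^{1/p}+\min\{m,\sqrt{pm}\}
\]
up to absolute constants, and this remains so if the components must be as smooth as the norm.
The upper estimate comes from Theorem~\ref{t:regular}.
It says that for a weakly compactly generated (WCG) space of any density the least distortion is equivalent to a linear invariant, and that smoothness costs only an absolute factor.
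Corollary~\ref{c:approx} is an application to the approximation of Lipschitz mappings.

We also study exact constants.
By Theorem~\ref{t:exact} the least distortion of $\ell_1(\om_n)$ is $2n+3$ for $n\ge1$.
There is no such formula in ZFC for any other exponent: for each $p>1$ and all large $n$ the least distortion of $\ell_p(\om_n)$ depends on cardinal arithmetic (Theorem~\ref{t:GCH} and Corollary~\ref{c:indep}).

We first fix the notation.
All spaces are real, subspaces are closed, and $\N=\{1,2,\dotsc\}$.
We write $B(x,r)$ and $U(x,r)$ for the closed and the open ball, and $f_\ga$ for the components of a mapping $f$ into $c_0(\Ga)$.
A norm is $C^k$-smooth if it is so away from the origin; thus every norm is $C^0$-smooth.
An indexed family of sets is a $\Delta$-system with root $T$ if any two members with distinct indices intersect in $T$.
Its petals are the members with $T$ removed.

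\begin{definition}
Let $X$ be a Banach space and $k\in\N_0\cup\{\infty\}$.
By $D_k(X)$ we denote the infimum of all $D$ for which there are a set $\Ga$ and a mapping $f\colon X\to c_0(\Ga)$ with $C^k$-smooth components such that
\[
\tfrac1D\norm{x-y}\le\norm{f(x)-f(y)}\le\norm{x-y}\quad\text{for all }x,y\in X.
\]
We put $D(X)=D_0(X)$ and call it the least distortion of $X$. As usual, $\inf\emptyset=\infty$.
\end{definition}

It suffices to construct embeddings at one scale.
This reduction is standard, cf.\ \cite{P94}, \cite{S18}; we include it because we need the constants.

\begin{lemma}\label{l:scales}
Let $X$ be a Banach space and $d\ge2$.
\begin{enumerate}[(a)]
\item Let $\varphi\colon X\to B_{c_0(\Ga)}$ be $1$-Lipschitz, have $C^k$-smooth components, and vanish on a neighbourhood of $0$.
If $\norm{\varphi(x)-\varphi(y)}\ge1$ whenever $\norm{x-y}>d$, then $D_k(X)\le d$.
\item If $X$ has a partition into sets of diameter at most $d$ such that each ball of radius less than $1$ meets only finitely many of them, then $D(X)\le d+1$.
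\end{enumerate}
\end{lemma}
\begin{proof}
(a)
Fix $q>1$ and put $f(x)=\bigl(q^i\varphi(q^{-i}x)\bigr)_{i\in\mathbb Z}$.
The $i$th term has norm at most $q^i$ and vanishes for large $i$, so $f$ is a $1$-Lipschitz mapping into $c_0(\mathbb Z\times\Ga)$.
If $q^id<\norm{x-y}\le q^{i+1}d$, then $\norm{f(x)-f(y)}\ge q^i\ge\norm{x-y}/(qd)$.

(b)
For each member $V$ of the partition put $\varphi_V(x)=\bigl(\min\{1-\dist(x,V),\norm x-\frac12\}\bigr)^+$.
These are the components of a $1$-Lipschitz mapping into the unit ball of a space $c_0(\Ga)$.
If $\norm{x-y}>d+1$, $\norm x\ge\norm y$, and $x\in V$, then $\varphi_V(x)=1$ and $\varphi_V(y)=0$.
Now apply (a).
\end{proof}

By a set mapping on $\La$ we mean a mapping $K$ that assigns a countable subset of $\La$ to each finite subset of $\La$.
A set $A\subset\La$ is \emph{closed} if $K(t)\subset A$ for every finite $t\subset A$.
Intersections of closed sets are closed.
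The least closed set $\cl t$ containing a countable set $t$ is countable.

Given $K$, fix an enumeration of $\cl t$ for each finite $t$.
For $j\in\N_0$ and a finite $s\subset\La$ let $F_j(s)$ consist of the first $j$ elements of each of the sets $\cl t$, $t\subset s$.
Then $F_j(s)$ is finite and increases with both $j$ and $s$.
Put
\begin{equation}\label{e:Sj}
\mc S_j=\bigl\{s\subset\La\setsep\card s\le j\text{ and }s\cap\cl t\subset F_j(t)\text{ for every }t\subset s\bigr\}.
\end{equation}
These families increase with $j$ and are closed under taking subsets.
Every finite subset of $\La$ belongs to one of them, and $\mc S_0=\{\emptyset\}$.

The density enters our upper estimates through the following form of K.~Kuratowski's characterisation of $\om_n$ \cite{K51}.
It takes the place of the colouring theorem of \cite{AKLR} used in \cite{AKR13}.

\begin{fact}\label{f:Kur}
Let $n\in\N_0$ and $\card\La\le\om_n$.
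Every set mapping on $\La$ can be enlarged so that the intersection of any finite family of closed sets is the intersection of at most $n$ of them.
(The empty intersection is $\La$.)
\end{fact}
\begin{proof}
There is a set mapping $K$ such that each $t$ of cardinality $n+1$ contains an $\al$ with $\al\in K(t\setminus\{\al\})$.
For $n=0$ take $K(t)=\La$.
To pass from $\om_n$ to $\om_{n+1}$, choose such a mapping $K_\beta$ on each ordinal $\beta<\om_{n+1}$, and put $K(t)=K_\beta(t\setminus\{\beta\})$ for $t\ne\emptyset$, where $\beta=\max t$.

Take the union of $K$ and the given mapping.
Suppose that $l>n$ and that none of the closed sets $A_1,\dotsc,A_l$ can be omitted from their intersection.
Pick $\al_i\in\bigcap_{j\ne i}A_j\setminus A_i$ and let $t=\{\al_1,\dotsc,\al_{n+1}\}$.
Then $\al_i\in K(t\setminus\{\al_i\})\subset A_i$ for some $i$, a contradiction.
\end{proof}

The lower estimates rest on the next two lemmas.
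The induction over the cardinals $\om_i$ is modelled on \cite{PR92}, from which a lower bound of order $n^{1/p}$ for $\ell_p(\om_n)$ can already be extracted.
To get the exact constant we work with the embedding itself instead of a covering.

\begin{lemma}\label{l:twins}
Let $(a_\xi,b_\xi)$ be an uncountable family of pairs in $c_0(\Ga)$, let $C\subset\Ga$ be countable, and let $0<\ve\le t$.
Suppose that for each $\xi$ we have $\norm{a_\xi-b_\xi}\le t$, and $|a_\xi|,|b_\xi|\le t$ on $\Ga\setminus C$.
Then $\norm{a_\xi-b_\eta}\le t+\ve$ for some $\xi\ne\eta$.
\end{lemma}
\begin{proof}
Let $T_\xi$ be the finite set where $|a_\xi|>\ve$ or $|b_\xi|>\ve$.
Passing to an uncountable subfamily we may assume that these sets form a $\Delta$-system with root $T$ and that the petals miss $C$.
Choose $\xi\ne\eta$ with $|b_\xi-b_\eta|\le\ve$ on $T$.
Then $|a_\xi-b_\eta|\le t+\ve$ on $T$.
At a point outside $T$ one of $|a_\xi|$, $|b_\eta|$ is at most $\ve$ and the other is at most $t$.
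\end{proof}

\begin{lemma}\label{l:lower}
Let $X$ be a Banach space, $n\in\N$, and $e\in B_X$.
Let $Z_0,\dotsc,Z_n\subset B_X$ satisfy $\card Z_0=\om_1$ and $\card Z_i=\om_i$ for $1\le i\le n$.
Then
\[
D(X)\ge\inf\Bigl\{\Bigl\|e+\sum_{i=0}^n(z_i-z_i')\Bigr\|\setsep z_i,z_i'\in Z_i,\ z_i\ne z_i'\Bigr\}.
\]
\end{lemma}
\begin{proof}
We show by induction on $n$ that for every $1$-Lipschitz $f\colon X\to c_0(\Ga)$ and every $\ve\in(0,1)$ there are $z_i\ne z_i'$ in $Z_i$ with
\[
\Bigl\|f\Bigl(e+\sum_{i=0}^nz_i\Bigr)-f\Bigl(\sum_{i=0}^nz_i'\Bigr)\Bigr\|\le1+(n+1)\ve.
\]

Let $n=1$, and let $T(z)$ be the finite set where $|f(z)|>\ve$ or $|f(e+z)|>\ve$.
We may assume that the sets $T(v)$, $v\in Z_1$, form a $\Delta$-system with root $C$.
For each $u\in Z_0$ we then have $T(u)\cap T(v)\subset C$ for all but finitely many $v\in Z_1$.
So we can choose distinct $u_\xi\in Z_0$ and distinct $v_\xi\in Z_1$, $\xi<\om_1$, with $T(u_\xi)\cap T(v_\xi)\subset C$.
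Put $a_\xi=f(e+u_\xi+v_\xi)$ and $b_\xi=f(u_\xi+v_\xi)$.
Then $\norm{a_\xi-b_\xi}\le1$.
A point $\ga\notin C$ misses $T(u_\xi)$ or $T(v_\xi)$, so the Lipschitz condition gives $|a_\xi(\ga)|,|b_\xi(\ga)|\le1+\ve$.
Apply Lemma~\ref{l:twins} with $t=1+\ve$.

Now let $n>1$.
For each $z\in Z_n$ the induction hypothesis applied to $f(\,\cdot+z)$ gives $x=e+\sum_{i<n}z_i$ and $y=\sum_{i<n}z_i'$ with $\norm{f(x+z)-f(y+z)}\le1+n\ve$.
There are only $\om_{n-1}$ possible choices of the $z_i$ and $z_i'$, so one choice serves uncountably many $z$.
Outside the countable set $C=\supp f(x)\cup\supp f(y)$ both $|f(x+z)|$ and $|f(y+z)|$ are at most $1$.
Apply Lemma~\ref{l:twins} with $t=1+n\ve$.
\end{proof}

Denote by $L_p^m$ the space $L_p$ over $\{-1,1\}^{\om_m}$ with the usual product probability.
Every $L_p(\mu)$ is an $\ell_p$-sum of spaces $L_p(\mu|_S)$ over sets $S$ of finite measure.
Applying Maharam's theorem to the summands gives the following, see \cite[Chapter~5]{La}.

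\begin{fact}\label{f:Maharam}
Let $X=L_p(\mu)$, $1\le p<\infty$, and $\dens X=\om_n$ with $n\in\N$.
Let $m\in\N_0$ be the least integer such that $\dens L_p(\mu|_S)\le\om_m$ for every set $S$ of finite measure.
Then $X$ is isometric to a subspace of $\ell_p(\om_n;L_p^m)$.
It contains $L_p^m$ isometrically if $m\ge1$, and $\ell_p(\om_n)$ isometrically if $m<n$.
\end{fact}

\begin{theorem}\label{t:exact}
Let $n\in\N$ and $1\le p<\infty$.
\begin{enumerate}[(a)]
\item If $\dens L_p(\mu)=\om_n$, then $D(L_p(\mu))\ge(2n+3)^{1/p}$.
\item $D(\ell_p(\om_n))\le2(n+1)^{1/p}+1$.
If $\om_n\le\cntum$, then also $D(\ell_p(\om_n))\le(2n)^{1/p}+3$.
\item If $p\le2$ and $\dens L_p(\mu)=\om_n$, then $D(L_p(\mu))\le(4n+4)^{1/p}+1$.
If moreover $\om_n\le\cntum$, then $D(L_p(\mu))\le(\sqrt{2n}+2)^{2/p}+1$.
\end{enumerate}
In particular,
\[
D(\ell_1(\om_n))=2n+3.
\]
\end{theorem}

The last formula does not extend to $n=0$, since $D(\ell_1)=2$ by \cite{KL08}.

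\begin{proof}[Proof of Theorem~\ref{t:exact}]
(a)
By Fact~\ref{f:Maharam} it suffices to treat $\ell_p(\om_n)$ and $L_p^n$.
Each of them is isometric to the $\ell_p$-sum of $n+2$ copies of itself.
Each contains, for any $\de>0$, a set of $\om_n$ unit vectors with $\norm{z-z'}^p\ge2(1-\de)$ for $z\ne z'$.
In $\ell_p(\om_n)$ take the canonical basis, and in $L_p^n$ take the normalised indicators of independent sets of the same small measure.
Place a unit vector $e$ and such sets $Z_0,\dotsc,Z_n$ of the required sizes into different summands.
Lemma~\ref{l:lower} gives $D^p\ge1+2(n+1)(1-\de)$.

(b)
Take a set mapping on $\La=\om_n$ as in Fact~\ref{f:Kur} and fix $\ve>0$.
We write $x|_s$ for the product of $x$ and the indicator of $s$.
Given $x\in\ell_p(\La)$, let $j$ be the least integer for which some $s\in\mc S_j$ satisfies $\norm{x-x|_s}\le1$.
(Choosing the least index is M.~E.~Rudin's device, cf.\ \cite{AKR13} and \cite[Lemma~12]{HJS}.)
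Choose such an $s$ and put
\[
B=s\cap\bigcap\bigl\{\cl t\setsep t\subset s,\ \norm{x|_{s\setminus t}}\le1\bigr\}.
\]
By Fact~\ref{f:Kur} the set $s\setminus B$ is covered by at most $n$ of the sets $s\setminus t$ occurring here.
Hence
\begin{equation}\label{e:core}
\norm{x|_{s\setminus B}}^p\le n\quad\text{and}\quad\norm{x-x|_B}^p\le n+1.
\end{equation}
Partition $\ell_p(\La)$ according to $j$, $B$, and the integers $\lfloor jx(\al)/\ve\rfloor$, $\al\in B$.
If $x$ and $y$ lie in the same class, then $\norm{(x-y)|_B}\le\ve$, because $\card B\le j$.
So the classes have diameter at most $2(n+1)^{1/p}+\ve$.

Consider a ball $B(z,r)$ with $r<1$.
Choose a finite $T$ with $\norm{z-z|_T}\le1-r$, and $J$ with $T\in\mc S_J$.
Every $x\in B(z,r)$ satisfies $\norm{x-x|_T}\le1$.
Thus $j\le J$, and $t=s\cap T$ occurs in the definition of $B$.
By \eqref{e:Sj},
\[
B\subset s\cap\cl t\subset F_j(t)\subset F_J(T).
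\]
Since $B(z,r)$ is bounded, it meets only finitely many classes.
Lemma~\ref{l:scales}(b) gives the first estimate.

If $\om_n\le\cntum$, regard $\La$ as a subset of $\{0,1\}^\N$, and let $\pi_j(\al)$ be the first $j$ digits of $\al$.
Keep in $\mc S_j$ only the sets on which $\pi_j$ is one-to-one.
The new families still increase and exhaust the finite sets, so the argument above remains valid.
Refine the partition according to the set $\{\pi_j(\al)\setsep\al\in s,\ x(\al)>0\}$, which splits each class into finitely many parts.
Let $x$, $y$ lie in the same part, with the chosen sets $s$, $s'$.
For $\al\in s\cap s'$ we have $x(\al)>0$ if and only if $y(\al)>0$.
So \eqref{e:core} yields $\norm{x|_{s\setminus B}-y|_{s'\setminus B}}^p\le2n$, and therefore $\norm{x-y}\le(2n)^{1/p}+2+\ve$.
Apply Lemma~\ref{l:scales}(b) again.

(c)
By Schoenberg's theorem \cite[Chapter~8]{BL} there is a mapping $\Phi$ from $L_p(\mu)$ into a Hilbert space with $\norm{\Phi(x)-\Phi(y)}=\norm{x-y}^{p/2}$.
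We may take this space to be $\ell_2(\om_n)$.
Pull back the partitions constructed in (b) for the exponent $2$ and apply Lemma~\ref{l:scales}(b).
\end{proof}

The assumption $\om_n\le\cntum$ was used to prevent two vectors of one class from having opposite signs at a common coordinate.
Above the continuum such coordinates cannot be avoided, because of the Erdős--Rado theorem; the mechanism is the one behind the large chromatic number of shift graphs.
We show that they increase the distortion.

\begin{theorem}\label{t:GCH}
Assume GCH.
Then for $1\le p<\infty$ and $n\in\N$
\[
D(\ell_p(\om_n))^p\ge\Bigl\lfloor\frac n2\Bigr\rfloor\Bigl(\frac92-2^{-p}\Bigr).
\]
\end{theorem}

We use two theorems of P.~Erdős and R.~Rado, see \cite{EHMR}.
Let $\la$ be an infinite cardinal.
First, any indexed family of $(2^\la)^+$ sets of cardinality at most $\la$ contains a $\Delta$-system with $(2^\la)^+$ members.
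Second, any colouring of the pairs in $(2^\la)^+$ by $\la$ colours has an infinite homogeneous set.

\begin{proof}[Proof of Theorem~\ref{t:GCH}]
Say that a space $X$ has property $P(d)$ if for every $1$-Lipschitz $f\colon X\to c_0(\Ga)$ and every $\ve>0$ there are $x,y\in X$ with $\norm{x-y}^p>d-\ve$ and $\norm{f(x)-f(y)}<1+\ve$.
These points can then be found in any dense set.
Property $P(0)$ is trivial, and $P(d)$ implies $D(X)^p\ge d$.
So it suffices to prove the following claim:
if $2^\la=\la^+$ and $X_0=\ell_p(\la)$ has $P(d)$, then $X=\ell_p(\la^{++})$ has $P(d+\frac92-2^{-p})$.

Split the canonical basis of $X$ into a basis of $X_0$ and three sets $\mc U$, $\mc V$, and $\{w_\al\setsep\al<\la^{++}\}$, each of cardinality $\la^{++}$.
Define $\sigma,\tau>0$ by $\sigma^p=1-2^{-p}$ and $\tau^p=2^{-p-1}$, and put $J_{\al\beta}=\tau(w_\al-w_\beta)$ for $\al<\beta$.
Then $\norm{J_{\al\beta}}=\frac12$, and $\norm{\sigma u+J_{\al\beta}}=1$ for $u\in\mc U$.

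Fix a $1$-Lipschitz $f\colon X\to c_0(\Ga)$ and $\ve>0$.
For $z\in X$ put
\[
H(z)=\bigcup_{x\in X_0}\supp f(x+z).
\]
By continuity we may let $x$ run through a dense set, so $\card H(z)\le\la$.

We apply the $\Delta$-system theorem three times.
Shrink $\mc V$, keeping its cardinality, so that the sets $H(v)$, $v\in\mc V$, form a $\Delta$-system with root $C'$.
For each $u\in\mc U$ choose $\mc V^u\subset\mc V$ of cardinality $\la^{++}$ so that the sets $H(\sigma u+v)$, $v\in\mc V^u$, form a $\Delta$-system with root $C_u$.
Then choose distinct $u_\xi\in\mc U$, $\xi<\la^+$, so that the sets $C_{u_\xi}$ form a $\Delta$-system with root $C''$.
Put $C=C'\cup C''$, so that $\card C\le\la$.

By recursion on $\xi<\la^+$ choose pairwise disjoint sets $\mc V_\xi\subset\mc V^{u_\xi}$ of cardinality $\la^+$ as follows.
The petals $H(\sigma u_\xi+v)\setminus C_{u_\xi}$, $v\in\mc V_\xi$, are required to miss $\bigcup_{\eta<\la^+}C_{u_\eta}$ and all the petals chosen at earlier stages.
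This is possible, since at each stage at most $\la^+$ vectors $v$ are forbidden.
As a result the sets
\[
H_\xi=\bigcup_{v\in\mc V_\xi}H(\sigma u_\xi+v)\setminus C,\quad\xi<\la^+,
\]
are pairwise disjoint.

Let $\xi<\la^+$ and $\al<\beta<\la^{++}$.
As the sets $H(v)\setminus C$, $v\in\mc V_\xi$, are pairwise disjoint, we can choose $v\in\mc V_\xi$ with $H(v)\cap H(\sigma u_\xi+J_{\al\beta})\subset C$.
Put $z=z(\xi,\al,\beta)=\sigma u_\xi+v+J_{\al\beta}$.
For every $x\in X_0$ we have
\begin{equation}\label{e:two}
|f(x+z)|\le1\text{ on }\Ga\setminus C\quad\text{and}\quad|f(x+z)|\le\tfrac12\text{ on }\Ga\setminus(C\cup H_\xi).
\end{equation}
Indeed, if $\ga\notin C$, then $f_\ga$ vanishes at $x+v$ or at $x+\sigma u_\xi+J_{\al\beta}$, and both points are at distance $1$ from $x+z$.
If also $\ga\notin H_\xi$, then $f_\ga$ vanishes at $x+\sigma u_\xi+v$, which is at distance $\frac12$.

Fix dense subsets of $X_0$ and of $c_0(C)$ of cardinality at most $\la$.
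Applying $P(d)$ to $f(\,\cdot+z)$ we find $x$, $y$ in the first set and $q$ in the second such that
\[
\norm{x-y}^p>d-\ve,\qquad\norm{f(x+z)-f(y+z)}<1+\ve,\qquad|f(y+z)-q|\le\ve\text{ on }C.
\]
This assigns to $(\xi,\al,\beta)$ one of $\la$ triples $(x,y,q)$.
Colour the pair $\al<\beta$ by a triple which is assigned to $(\xi,\al,\beta)$ for $\la^+$ values of $\xi$.
There are $\al<\beta<\de$ such that the pairs $\al<\beta$ and $\beta<\de$ have the same colour $(x,y,q)$.
Let $I$ and $I'$ be the corresponding sets of values of $\xi$, and put
\[
a_\xi=f\bigl(x+z(\xi,\al,\beta)\bigr),\ \xi\in I,\qquad b_\eta=f\bigl(y+z(\eta,\beta,\de)\bigr),\ \eta\in I'.
\]

An element of $c_0(\Ga)$ is bounded in modulus by $\ve$ on all but finitely many of the sets $H_\zeta$.
Take a countably infinite $I_0\subset I$.
Choose $\eta\in I'\setminus I_0$ such that $|a_\xi|\le\ve$ on $H_\eta$ for all $\xi\in I_0$.
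Then choose $\xi\in I_0$ such that $|b_\eta|\le\ve$ on $H_\xi$.
On $C$ we have $|a_\xi-b_\eta|\le|a_\xi-q|+|q-b_\eta|\le1+3\ve$.
By \eqref{e:two} the same difference is at most $1+\ve$ on $H_\xi\cup H_\eta$, and at most $\frac12+\frac12$ elsewhere.
Thus $\norm{a_\xi-b_\eta}\le1+3\ve$.

On the other hand $J_{\al\beta}-J_{\beta\de}=\tau(w_\al-2w_\beta+w_\de)$ and $\xi\ne\eta$, so
\begin{align*}
\norm{x+z(\xi,\al,\beta)-y-z(\eta,\beta,\de)}^p&=\norm{x-y}^p+2\sigma^p+2+(2+2^p)\tau^p\\
&>d-\ve+\tfrac92-2^{-p}.
\end{align*}
As $\ve$ was arbitrary, the claim follows.
\end{proof}

\begin{corollary}\label{c:indep}
Let $1<p<\infty$.
If $\cntum>\om_\om$, then $\lim_n\frac1nD(\ell_p(\om_n))^p=2$.
Under GCH we have $\liminf_n\frac1nD(\ell_p(\om_n))^p\ge\frac94-2^{-p-1}>2$.
\end{corollary}

Both hypotheses are consistent relative to ZFC, and the bounds in Theorems~\ref{t:exact} and~\ref{t:GCH} are explicit.
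For instance, if $n$ is large, then ZFC does not decide whether the Hilbert space of density $\om_n$ satisfies $D(\ell_2(\om_n))^2\le2.1\,n$.

We turn to general spaces and to smoothness.
The relevant linear invariant is the following.

\begin{definition}
Let $R\ge1$.
A family $\mc Y$ of subspaces of a Banach space $X$ is \emph{$R$-regular} if
\[
\dist(x,Y_1\cap\dotsb\cap Y_l)\le R\max_{i\le l}\dist(x,Y_i)
\]
for all $x\in X$, $l\in\N$, and $Y_1,\dotsc,Y_l\in\mc Y$.
By $R(X)$ we denote the infimum of all $R\ge1$ such that $X$ is the union of an $R$-regular family of separable subspaces.
\end{definition}

\begin{theorem}\label{t:regular}
Let $X$ be a WCG space whose norm is $C^k$-smooth, $k\in\N_0\cup\{\infty\}$.
Then
\[
\tfrac14R(X)\le D(X)\le D_k(X)\le126\,R(X).
\]
\end{theorem}

The proof needs some preparation.
By the theorem of D.~Amir and J.~Lindenstrauss (\cite{AL68}, see \cite[Chapter~6]{HMVZ}) the space $X$ has a Markushevich basis $\{e_\al\}_{\al\in\La}$ such that $(x^*(e_\al))_\al\in c_0(\La)$ for each $x^*\in X^*$.
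Let $E$ be its rational span and put $X_A=\cspan\{e_\al\setsep\al\in A\}$.
For $v\in E$ we denote by $v|_A$ the vector obtained by deleting the coordinates outside $A$, and we call it a restriction of $v$.
A subset of $E$ is \emph{hereditary} if it contains all restrictions of its elements.

We recall the usual construction of projections.
For $v\in E$ choose $x_v^*\in B_{X^*}$ with $x_v^*(v)=\norm v$, and define a set mapping by
\[
K_0(t)=\{\al\in\La\setsep x_v^*(e_\al)\ne0\text{ for some }v\in E\text{ with }\supp v=t\}.
\]
Let $K$ be any set mapping that enlarges $K_0$, and let $A$ be closed.
For $v\in E$ and $u=v|_A$ we have $\norm u=x_u^*(u)=x_u^*(v)\le\norm v$.
So $v\mapsto v|_A$ extends to a projection $P_A$ of $X$ onto $X_A$ with $\norm{P_A}\le1$.
For closed sets $A$, $B$ it follows that
\begin{equation}\label{e:proj}
P_AP_B=P_{A\cap B},\qquad X_A\cap X_B=X_{A\cap B},\qquad\norm{x-P_Ax}\le2\dist(x,X_A).
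\end{equation}

Write $\mathbb Q$ as an increasing union of finite sets $Q_j\ni0$.
Let $E_j$ consist of the vectors $v\in E$ with coordinates in $Q_j$ and $\supp v\in\mc S_j$, where $\mc S_j$ is defined from $K$ by \eqref{e:Sj}.
The sets $E_j$ are hereditary, they increase to $E$, and $E_0=\{0\}$.

\begin{lemma}\label{l:smooth}
In the situation above let $j\in\N_0$.
\begin{enumerate}[(a)]
\item For every closed ball $B$ in $X$ the set $E_j\cap B$ has only finitely many elements that are minimal with respect to restriction.
\item If $Z\subset E_j$ is non-empty and hereditary, then $\dist(\,\cdot\,,Z)$ is a uniform limit of $1$-Lipschitz $C^k$-smooth functions.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts follow from this observation:
\begin{itemize}
\item[($*$)]
Each infinite subset of $E_j$ contains a sequence that converges weakly to a vector which is a proper restriction of all its terms.
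\end{itemize}
Indeed, only finitely many elements of $E_j$ have a given support, and the supports have at most $j$ points.
So there is a sequence $\{v_i\}$ in the given set whose supports form a $\Delta$-system with root $t$ and non-empty petals, and for which $w=v_i|_t$ does not depend on $i$.
The vectors $v_i-w$ have disjoint supports of bounded size and bounded coordinates.
By the choice of the basis they are weakly null.

Part (a) is now immediate, as $B$ is weakly closed and $E_j$ is hereditary.

In (b) we may assume that $k\ge1$.
Fix $\eta>0$.
Let $\theta$ be a non-decreasing $1$-Lipschitz $C^\infty$-smooth function on $[0,\infty)$ which is constant near $0$ and satisfies $|\theta(t)-t|\le\eta$.
Then $\nu=\theta\circ\norm\cdot$ is $1$-Lipschitz, $C^k$-smooth, and weakly lower semi-continuous.
Put
\[
h_v(x)=\nu(x-v)+4\eta\card\supp v,\qquad h(x)=\inf_{v\in Z}h_v(x).
\]
For each $x$ the set $Z_x=\{v\in Z\setsep h_v(x)\le h(x)+3\eta\}$ is finite.
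Otherwise ($*$) would give $w\in Z$ with $h_w(x)\le h(x)+3\eta-4\eta$.
In particular the infimum is attained.

We smooth the minimum by the standard implicit formula.
Let $\chi\in C^\infty(\R)$ vanish on $(-\infty,0]$ and satisfy $\chi'>0$ on $(0,\infty)$ and $\chi(\eta)=1$.
The equation
\[
\sum_{v\in Z}\chi\bigl(t-h_v(x)\bigr)=1
\]
has a unique solution $t=g(x)$, and $h(x)<g(x)\le h(x)+\eta$.
The open set $U(x,\eta)\times(-\infty,h(x)+2\eta)$ contains the graph of $g$ over $U(x,\eta)$.
On this set only the terms with $v\in Z_x$ can be non-zero.
By the implicit function theorem $g$ is $C^k$-smooth, and its derivative at each point is a convex combination of derivatives of the functions $h_v$.
Hence $g$ is $1$-Lipschitz.
Finally, $|g-\dist(\,\cdot\,,Z)|\le(4j+2)\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:regular}]
We begin with the first inequality.
Let $f\colon X\to c_0(\Ga)$ be $1$-Lipschitz with $\norm{x-y}\le D\norm{f(x)-f(y)}$.
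Partition $X$ according to the finite set $\{\ga\setsep|f_\ga(x)|>2\}$ and the integer parts of $f_\ga(x)$ on it.
The classes have diameter at most $4D$, and each ball of radius $1$ meets finitely many of them.
Let $c(x)$ be a fixed representative of the class of $x$.

Let $\mc Y$ consist of the separable subspaces $Y$ such that $c(x)\in Y$ whenever $\dist(x,Y)<1$.
The mapping $c$ takes countably many values on the open $1$-neighbourhood of any separable subspace.
Adding these values and repeating $\om$ times, we see that each point lies in a member of $\mc Y$.
If $Y_i\in\mc Y$ and $\dist(x,Y_i)<1$ for $i\le l$, then $c(x)\in\bigcap_iY_i$, and so $\dist(x,\bigcap_iY_i)\le4D$.
By homogeneity $\mc Y$ is $4D$-regular.

The second inequality is trivial.
For the third let $X$ be the union of an $R$-regular family $\mc Y$ of separable subspaces.
For $v\in E$ choose $Y_v\in\mc Y$ containing $v$.
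Enlarge $K_0$ to a set mapping $K$ such that $Y_v\subset X_{K(\supp v)}$ for all $v\in E$.
The objects $\cl t$, $F_j$, $\mc S_j$, and $E_j$ will refer to this $K$.

For $v\in E$ with support $s$ put
\[
\mc T=\{t\subset s\setsep\norm{v-v|_t}\le28\},\qquad A=\bigcap_{t\in\mc T}\cl t,\qquad\hat v=v|_A.
\]
By \eqref{e:proj} we have $\bigcap_{t\in\mc T}Y_{v|_t}\subset X_A$.
Regularity gives $\dist(v,X_A)\le28R$, and hence
\begin{equation}\label{e:hat}
\norm{v-\hat v}\le56R.
\end{equation}

For $u\in E_j$ let $G_j(u)$ be the union of the sets $F_j(\supp v')$, where $v'$ runs through the minimal elements of $E_j\cap B(u',14)$ and $u'$ through the restrictions of $u$.
By Lemma~\ref{l:smooth}(a) this set is finite.
We claim that
\begin{equation}\label{e:G}
\supp\hat v\subset G_j(u)\quad\text{whenever }u,v\in E_j\text{ and }\norm{u-v}\le14.
\end{equation}
Indeed, some restriction $v|_t$, with $t\subset s=\supp v$, is minimal in $E_j\cap B(u,14)$.
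Then $\norm{v-v|_t}\le28$, and so $\supp\hat v\subset s\cap\cl t\subset F_j(t)\subset G_j(u)$.

For $j\in\N$ and $w\in E_j$ put $Z_{j,w}=\{u\in E_j\setsep\supp w\not\subset G_j(u)\}$.
This set is hereditary, since $G_j(u')\subset G_j(u)$ for every restriction $u'$ of $u$.
Define
\begin{multline*}
\psi_{j,w}(x)=\min\bigl\{\dist(x,E_{j-1})-1,\ 7-\dist(x,E_j),\\
\dist(x,Z_{j,w})-7,\ 63R-\norm{x-w}\bigr\},
\end{multline*}
omitting the third term if $Z_{j,w}=\emptyset$.
These functions have two properties.

First, at each $x$ only finitely many of them are positive.
The first term is positive for only finitely many $j$, as $E$ is dense.
Fix $j$ for which the second term is positive, and pick $u\in E_j$ with $\norm{x-u}<7$.
If $\psi_{j,w}(x)>0$, then $u\notin Z_{j,w}$, that is, $\supp w\subset G_j(u)$.
This leaves finitely many $w\in E_j$.

Second, if $\norm x\ge4$, then $\psi_{j,w}(x)\ge3$ for some $j$ and $w$.
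Let $j$ be the least integer with $\dist(x,E_j)<4$.
Then $j\ge1$ and the first two terms are at least $3$.
Pick $v\in E_j$ with $\norm{x-v}<4$ and put $w=\hat v\in E_j$.
By \eqref{e:G} we have $\dist(x,Z_{j,w})\ge10$, and by \eqref{e:hat} we have $\norm{x-w}\le56R+4\le63R-3$.

By Lemma~\ref{l:smooth}(b) each term of $\psi_{j,w}$ is a uniform limit of $1$-Lipschitz $C^k$-smooth functions; for the last term take $Z=\{0\}$ and translate.
Composing these with a mollification of the minimum function on $\R^4$ (or $\R^3$), we obtain a $1$-Lipschitz $C^k$-smooth $\tilde\psi_{j,w}$ with $|\tilde\psi_{j,w}-\psi_{j,w}|\le\frac12$.
Let $\zeta\colon\R\to[0,1]$ be $C^\infty$-smooth and $1$-Lipschitz, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[\frac52,\infty)$.
Put $\varphi_{j,w}=\zeta\circ\tilde\psi_{j,w}$.
Then $\varphi_{j,w}=0$ where $\psi_{j,w}\le0$, and $\varphi_{j,w}=1$ where $\psi_{j,w}\ge3$.

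Thus $\varphi=(\varphi_{j,w})$ is a $1$-Lipschitz mapping into the unit ball of a space $c_0(\Ga)$.
It vanishes on $B_X$, because $0\in E_{j-1}$.
Let $\norm{x-y}>126R$ and $\norm x\ge\norm y$.
Then $\norm x\ge4$, so $\psi_{j,w}(x)\ge3$ for some $j$ and $w$.
It follows that $\norm{x-w}<63R<\norm{y-w}$, whence $\varphi_{j,w}(x)=1$ and $\varphi_{j,w}(y)=0$.
Lemma~\ref{l:scales}(a) gives $D_k(X)\le126R$.
\end{proof}

To estimate $R(X)$ we use uniform smoothness.
Let $1\le r\le2$ and $M\ge1$.
We say that $X$ is $(r,M)$-smooth if
\[
\norm{x+y}^r+\norm{x-y}^r\le2\norm x^r+2M^r\norm y^r\quad\text{for all }x,y\in X.
\]
The space $L_p(\mu)$ is $(p,1)$-smooth for $p\le2$ and $(2,\sqrt{p-1})$-smooth for $p\ge2$, see \cite{BCL}.
The next fact is the familiar estimate for martingale differences, cf.\ \cite{Pi75}.

\begin{fact}\label{f:mart}
Let $P_1,\dotsc,P_l$ be commuting projections of norm at most $1$ on an $(r,M)$-smooth space.
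Then
\[
\norm{x-P_1\dotsm P_lx}\le\min\{l,M(2l)^{1/r}\}\max_{i\le l}\norm{x-P_ix}.
\]
\end{fact}
\begin{proof}
Put $d_i=P_1\dotsm P_{i-1}(x-P_ix)$ and $y_i=d_{i+1}+\dotsb+d_l$.
Then $y_0=x-P_1\dotsm P_lx$ and $\norm{d_i}\le\norm{x-P_ix}$, which gives the bound $l$.
Since $P_i(y_i-d_i)=y_i$, we have $\norm{y_i-d_i}\ge\norm{y_i}$.
Hence $\norm{y_{i-1}}^r\le\norm{y_i}^r+2M^r\norm{d_i}^r$, and it remains to sum over $i$.
\end{proof}

\begin{corollary}\label{c:WCG}
Let $X$ be a WCG space with a $C^k$-smooth norm, $k\in\N_0\cup\{\infty\}$, and let $\dens X\le\om_n$, $n\in\N$.
Then $D_k(X)\le252\,n$.
If $X$ is $(r,M)$-smooth, then $D_k(X)\le252\,M(2n)^{1/r}$.
\end{corollary}
\begin{proof}
Here $\card\La\le\om_n$.
Enlarge $K_0$ as in Fact~\ref{f:Kur}.
The subspaces $X_A$, with $A$ countable and closed, cover $X$.
A finite intersection of them is an intersection of at most $n$ of them.
By \eqref{e:proj} and Fact~\ref{f:mart} we get $R(X)\le2\min\{n,M(2n)^{1/r}\}$.
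Every space is $(1,1)$-smooth, so both assertions follow from Theorem~\ref{t:regular}.
\end{proof}

The mere finiteness of $D(X)$ for such spaces is the subject of \cite[Problem~30]{HJS}.
The order $n$ in Corollary~\ref{c:WCG} cannot be improved for $k=0$, since $L_1^n$ is WCG and $D(L_1^n)\ge2n+3$.
We can now prove the main result.

\begin{theorem}\label{t:Lp}
Let $X=L_p(\mu)$, $1\le p<\infty$, and $\dens X=\om_n$ with $n\in\N$.
Let $m\in\N_0$ be the least integer such that $\dens L_p(\mu|_S)\le\om_m$ for every set $S$ of finite measure.
Let $k=\infty$ if $p$ is an even integer, and otherwise let $k$ be the largest integer less than $p$.
Then
\[
\tfrac1{32}N\le D(X)\le D_k(X)\le630\,N,\quad\text{where }N=n^{1/p}+\min\{m,\sqrt{pm}\}.
\]
\end{theorem}
\begin{proof}
Theorem~\ref{t:exact}(a) gives $D(X)\ge n^{1/p}$, which is the lower estimate if $m=0$.
If $m\ge1$, then $X$ contains $L_p^m$.
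Apply Lemma~\ref{l:lower} with $e=0$ and with disjoint sets $Z_0,\dotsc,Z_m$ of coordinate functions on $\{-1,1\}^{\om_m}$.
It shows that $D(X)$ is at least the $L_p$-norm of a sum of $2m+2$ independent signs.

Put $l=\min\{m,\lfloor p\rfloor\}$ and split the signs into $l$ groups, each of size at least $m/l$.
By the Paley--Zygmund inequality and symmetry, the sum over one group is at least $\frac12\sqrt{m/l}$ with probability at least $\frac3{32}$.
Therefore
\[
D(X)\ge\Bigl(\frac3{32}\Bigr)^{l/p}\frac{\sqrt{lm}}2\ge\frac1{31}\min\{m,\sqrt{pm}\}.
\]
Together with $D(X)\ge n^{1/p}$ this gives $N\le32D(X)$.

For $p=1$ the upper estimate follows from Theorem~\ref{t:exact}(c).
Let $p>1$, $Y=L_p^m$, and $W=\ell_p(\om_n;Y)$.
Then $W$ is a reflexive $L_p$-space, its norm is $C^k$-smooth (see \cite[Chapter~5]{HJ}), and it contains $X$ by Fact~\ref{f:Maharam}.
By Theorem~\ref{t:regular} it suffices to show that $R(W)\le5N$.

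Apply Fact~\ref{f:Kur} to the index set $\om_n$, and also, with $m$ in place of $n$, to the set mapping $K_0$ of the space $Y$.
The subspaces $\ell_p(I;Y_A)$, with $I$ and $A$ countable and closed, are separable and cover $W$.
Consider finitely many of them, given by the pairs $(I_i,A_i)$, and a point $x$ whose distance from each is at most $\de$.
Their intersection is $\ell_p(I;Y_A)$, where $I=\bigcap_iI_i$ and $A=\bigcap_iA_i$.

Let the projections $P_{A_i}$ act on $W$ coordinatewise.
We have $\norm{x-x|_{I_i}}\le\de$ and $\norm{x-P_{A_i}x}\le2\de$.
The set $I$ is an intersection of at most $n$ of the sets $I_i$, and $A$ of at most $m$ of the sets $A_i$.
If $W$ is $(r,M)$-smooth, then Fact~\ref{f:mart} yields
\begin{align*}
\norm{x-(P_Ax)|_I}&\le\norm{x-x|_I}+\norm{x-P_Ax}\\
&\le\bigl(n^{1/p}+2\min\{m,M(2m)^{1/r}\}\bigr)\de.
\end{align*}
For $p\le2$ the second summand in the parentheses is at most $4n^{1/p}$.
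For $p\ge2$ it is at most $3\min\{m,\sqrt{pm}\}$.
In both cases $R(W)\le5N$.
\end{proof}

The smoothness in Theorem~\ref{t:Lp} is the best possible.
Suppose that an embedding has $C^l$-smooth components.
Composing it with a suitable $C^\infty$-smooth bump on $c_0(\Ga)$ that depends locally on finitely many coordinates produces a $C^l$-smooth bump on $X$.
If $p$ is not an even integer, then no such bump exists for $l\ge p$, see \cite[Chapter~5]{HJ}.

P.~Hájek and M.~Johanis proved that the conclusion of the next corollary holds for every Banach space $X$ with $D_k(X)<\infty$ (\cite{HJ10}, see also \cite[Theorem~7.79]{HJ}).
So it follows from Corollary~\ref{c:WCG}.
The case of $k=1$ and subspaces of certain super-reflexive lattices is contained in \cite[Corollary~29]{HJS}.

\begin{corollary}\label{c:approx}
Let $X$ be a WCG space with $\dens X<\om_\om$ that has an equivalent $C^k$-smooth norm, $k\in\N\cup\{\infty\}$.
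Let $Y$ be a Banach space which is an absolute Lipschitz retract, for instance $Y=\R$.
There is $C>0$ such that every $L$-Lipschitz mapping from $X$ to $Y$ is a uniform limit of $CL$-Lipschitz $C^k$-smooth mappings.
\end{corollary}

Below density $\om_\om$ this applies to all Hilbert spaces with $k=\infty$, and to all reflexive spaces with $k=1$.

Two questions about exact constants remain.
For a general measure Theorem~\ref{t:exact} gives only $2n+3\le D(L_1(\mu))\le4n+5$ in ZFC.

\begin{problem}
Is $D(L_1(\mu))=2n+3$ whenever $\dens L_1(\mu)=\om_n$, $n\in\N$?
\end{problem}

For $p>1$ we have found the asymptotic value of $D(\ell_p(\om_n))$ only when $\cntum>\om_\om$.
Under GCH our bounds for the ratio $\frac1nD(\ell_p(\om_n))^p$ are asymptotically $\frac94-2^{-p-1}$ and $2^p$.

\begin{problem}
Assume GCH and let $p>1$.
Does this ratio converge, and if so, what is its limit?
\end{problem}

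\end{document}
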